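\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\Der{\operatorname{Der}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathfrak h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\begin{document}
\title{A growth gap for simple $\W_n^+$- and $\W_n$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be one of the Witt algebras $\W_n^+=\Der\C[t_1,\dots,t_n]$ and $\W_n=\Der\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, or more generally the Lie algebra of vector fields on a smooth irreducible affine variety. We prove that every simple $\W$-module either has polynomial growth and a nonzero annihilator, or grows at least as fast as $\exp(\kappa\sqrt k)$, where $\kappa>0$ does not depend on the module. Nothing is assumed about the action of a Cartan subalgebra. The exponent $1/2$ is optimal for $\W_n^+$ and $\W_n$ in every rank $n\ge2$.
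\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B66, 16P90

\section{Introduction}

Throughout, $\Z_+$ and $\N$ stand for the non-negative and the positive integers. The ground field is $\C$ unless another is named, and $U(\mathfrak a)$ is the enveloping algebra of a Lie algebra $\mathfrak a$.

Let $X$ be a smooth irreducible affine variety of dimension $n\ge1$. Put $\A=\C[X]$, $\W=\Der\A$ and $U=U(\W)$. The choices $X=\C^n$ and $X=(\C^*)^n$ give the Witt algebras $\W_n^+$ and $\W_n$, with Cartan subalgebra $\h_n=\bigoplus_i\C t_i\frac{\partial}{\partial t_i}$.

The simple weight modules with finite-dimensional weight spaces were determined by Mathieu \cite{M} in rank one, by Billig and Futorny \cite{BF} for $\W_n$, and by Xue and L\"u \cite{XL} and Grantcharov and Serganova \cite{GS} for $\W_n^+$. Over $\W_n$ they are of two kinds, which differ greatly in size. Modules of tensor fields have bounded multiplicities, while the multiplicities in modules of highest weight type behave like partition functions.

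Outside the weight category, Tan and Zhao \cite{TZ} found all $\W_n^+$- and $\W_n$-modules that are free of rank one over $U(\h_n)$. Guo, Liu, Lu and Zhao \cite{GLLZ} then described the simple $\W_n$-modules that are finitely generated over $U(\h_n)$. All these modules have polynomial growth. Each of the above classifications starts from a hypothesis on the action of $\h_n$.

The results that apply to all modules concern two-sided ideals, mostly in rank one. Iyudu and Sierra \cite{IS} showed that proper quotients of $U(\W_1)$ have finite Gelfand--Kirillov dimension, and Petukhov \cite{P} found an explicit cofinal family of nonzero ideals. Pham and Tan \cite{PT} proved that the enveloping algebra of the Virasoro algebra is simple at nonzero central charge. These statements do not bound the size of a faithful module from below. For $n\ge2$ we know of no superpolynomial bound of this kind in the literature.

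Here we show that the division into small and large modules, seen in the weight theory, holds for all simple modules and in every rank.

\

Let us make this precise. The algebra $U$ is finitely generated (see Section 2). Fix a finite-dimensional generating subspace $E\subset U$ containing $1$.

\begin{definition}
The growth function of a vector $v$ in a $\W$-module is $\gamma_v(k)=\dim E^kv$. The module $Uv$ has polynomial growth, or finite Gelfand--Kirillov dimension, if $\gamma_v$ is bounded by a polynomial.
\end{definition}

We prove that there are constants $\kappa>0$ and $k_0$, depending only on $X$ and $E$, with the following property. A simple $\W$-module $M$ either has polynomial growth and a nonzero annihilator in $U$, or satisfies
\begin{equation}\label{gap}
\gamma_v(k)\ge\exp(\kappa\sqrt k)\qquad\text{for all }0\ne v\in M\text{ and all }k\ge k_0 .
\end{equation}
So a single small value of one growth function forces polynomial growth, and every faithful simple module satisfies \eqref{gap}. This is an analogue for modules of Grigorchuk's gap conjecture for groups \cite{G}. Although $U$ itself grows like $\exp(k^{n/(n+1)})$, the exponent at the threshold does not depend on $n$.

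Several of our tools have earlier sources. Lemma \ref{identities} and the first step of Lemma \ref{double} are modelled on the differentiators of \cite{BF} and the quadratic identity they satisfy. Elements of $U$ that act on tensor powers as multiplication by functions were constructed in rank one by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. Ideals defined by powers of the Vandermonde determinant, and Lemma \ref{local}(a) in rank one, appear in \cite{P}. Lemma \ref{laplace} is a quantitative form of a result of Nagpal and Snowden \cite{NS} that is used there. The dimension count in Lemma \ref{count} follows Joseph's proof of Bernstein's inequality \cite[Chapter 8]{KL}. We prove all of these in the form needed.

The main difficulty is to pass from finitely many relations on one vector to a two-sided ideal without lowering the exponent $1/2$. For $n\ge2$ no function on $X$ is proper, so a relation written with one function does not control the degrees in the other directions. We use a linear function with indeterminate coefficients, and show that these degrees are bounded in terms of the degree in the indeterminates (Lemma \ref{select}).

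\

In Section 2 we introduce thin vectors, and show that a vector with a small growth function is thin (Lemma \ref{count}). In Section 3 we show that a module with a nonzero thin vector has a nonzero submodule of polynomial growth, and deduce the gap (Theorem \ref{main}). We then construct simple $\W_n^+$- and $\W_n$-modules which show that $\sqrt k$ cannot be improved (Theorem \ref{sharp}).

\section{Thin vectors in $\W$-modules of slow growth}

In this section we turn a bound on $\gamma_v$ into explicit relations on $v$.

Fix a surjection $R=\C[s_1,\dots,s_d]\to\A$ and generators $D_1,\dots,D_g$ of the $\A$-module $\W$. Lift each $D_i$ to a derivation of $R$. We start with two identities.

\begin{lemma}\label{identities}
For each $i$ there are finitely many $\xi_{i\nu},\eta_{i\nu}\in\W$, and there are finitely many $\xi_\nu,\eta_\nu\in\W$, such that for all $a,b\in\A$ and $\zeta\in\W$,
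\begin{align}
\textstyle\sum_\nu[a\xi_{i\nu},b\eta_{i\nu}]&=abD_i,\label{id1}\\
\textstyle\sum_\nu[a\xi_\nu,[b\eta_\nu,\zeta]]&=ab\zeta.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
For $\xi,\eta\in\W$ and $h\in\A$ put $\omega=\xi(h)\eta+\eta(h)\xi$. The Leibniz rule gives
\[
[a\xi,bh\eta]-[ah\xi,b\eta]=ab\,\omega,
\]
\[
[ah^2\xi,[b\eta,\zeta]]-2[ah\xi,[bh\eta,\zeta]]+[a\xi,[bh^2\eta,\zeta]]=-2ab\,\zeta(h)\,\omega .
\]
The vector fields that can replace $D_i$ in an identity \eqref{id1} form an $\A$-submodule of $\W$ containing every $\omega$. The endomorphisms that can replace the identity map on the right of \eqref{id2} form an $\A$-submodule of $\End_\A\W$ containing every map $\zeta\mapsto\zeta(h)\omega$.

Let $x\in X$. Any nonzero cotangent vector at $x$ is the differential of some $h$. Choose $\xi$ with $\xi(h)(x)=1$. As $\eta$ varies, $\omega(x)$ runs through $T_xX$. Hence the two submodules map onto $T_xX$ and $\End T_xX$. Since $X$ is smooth, these are the fibres of $\W$ and $\End_\A\W$ at $x$. Nakayama's lemma completes the proof.
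\end{proof}

Say that a vector field has degree $\le j$ if it equals $\sum f_iD_i$ with $f_i\in R$ of degree $\le j$. Fix $c\in\N$ such that all $[D_i,D_j]$ and all $\xi_{i\nu},\eta_{i\nu},\xi_\nu,\eta_\nu$ have degree $\le c$, and $\deg D_i(f)\le\deg f+c$ for $f\in R$.

A \emph{letter} is an expression $fD_i$ with $f$ a monomial, and its \emph{weight} is $\deg f+c$. Let $U_k$ be the span of the products of letters of total weight $\le k$. We have
\begin{equation}\label{bracket}
[fD_i,hD_j]=fD_i(h)D_j-hD_j(f)D_i+fh[D_i,D_j].
\end{equation}
So reordering a product of letters changes it by shorter products of no greater weight.

By \eqref{id1} with $\deg a=c+1$, a letter of degree $j>2c+1$ is a sum of brackets of fields of degree $\le 2c+1$ with fields of degree $\le j-1$. If $E_0$ is spanned by $1$ and the fields of degree $\le2c+1$, it follows that $U_k\subset E_0^k\subset U_{(3c+1)k}$. Thus $U$ is finitely generated. After a linear rescaling of $k$, which is independent of the module, we may and will take
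\[
\gamma_v(k)=\dim U_kv .
\]

Let $\theta=(\theta_1,\dots,\theta_d)$ be indeterminates, let $\F=\C(\theta)$, and put
\[
\ell=\theta_1s_1+\dots+\theta_ds_d .
\]
We extend scalars in $\W$ and $U$ to $\F$ without changing notation. Let $R_m=\F[x_1,\dots,x_m]$, where each $x_j$ is a copy of $(s_1,\dots,s_d)$. We call the indices $j$ \emph{places}. We write $\deg_jF$ for the degree of $F$ in $x_j$, and say that $F$ has \emph{degrees $\le K$} if $\deg_jF\le K$ for all $j$. Put
\[
\ell_j=\ell(x_j),\qquad\Delta=\Delta_m=\prod_{j<l}(\ell_j-\ell_l).
\]
For $\bi\in\{1,\dots,g\}^m$ define a linear map $\mu_\bi:R_m\to U$ by
\[
\mu_\bi\big(f_1(x_1)\cdots f_m(x_m)\big)=(f_1D_{i_1})\cdots(f_mD_{i_m}).
\]
We omit $\bi$ when its value does not matter.

\begin{lemma}\label{local}
Let $F\in R_m$.
\begin{itemize}
\item[(a).] If $(\ell_j-\ell_{j+1})^2$ divides $F$, then $\mu_\bi(F)$ is unchanged when the places $j$ and $j+1$ are interchanged in both $F$ and $\bi$.
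\item[(b).] Let $I$ be a set of places. Suppose that $(\ell_j-\ell_l)^2$ divides $F$ whenever $j\in I$, $l\notin I$ and $j<l$. Then $\mu_\bi(F)\in\sum U\mu_{\bi|I}(F')$, where $F'$ runs over the coefficients of $F$ as a polynomial in the $x_l$, $l\notin I$.
\item[(c).] The linear map sending $f_0(x_0)f_1(x_1)\cdots f_b(x_b)$ to
\[
[f_1D_{i_1},[\cdots[f_bD_{i_b},f_0D_{i_0}]\cdots]]
\]
kills every multiple of a product of more than $b$ differences $\ell_j-\ell_l$, repetitions allowed.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{bracket}, the map in (c) is given by differential operators of order $\le b$, followed by the substitution $x_0=\dots=x_b$. This proves (c). The case $b=1$ gives (a). For (b), use (a) to move the places outside $I$ to the left.
\end{proof}

We refer to (b) as \emph{dropping} the places outside $I$. Dropping does not increase any $\deg_j$, and a divisor of $F$ that involves only the places in $I$ divides every $F'$.

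\begin{definition}
Let $M$ be a $\W$-module, $m\in\Z_+$, $e\ge3$ and $K\in\Z_+\cup\{\infty\}$. A vector $v\in M\otimes\F$ is $(m,e,K)$-thin if $\mu_\bi(F)v=0$ for all $\bi$ and all multiples $F\in R_m$ of $\Delta^e$ with degrees $\le K$.
\end{definition}

By dropping places, a thin vector stays thin when $m$ or $e$ is increased or $K$ is decreased. For $m=0$ only the zero vector is thin.

\begin{lemma}\label{laplace}
Let $\varphi$ be a nonzero alternating polynomial over $\F$ in $r$ variables, of degree $<N$ in each. Let $e\ge3$ and $\bi\in\{1,\dots,g\}^N$. Suppose that $\mu_\bj(F)v=0$ for all subsequences $\bj$ of $\bi$ of length $r$ and all multiples $F$ of $\Delta_r^{e-1}\varphi(\ell_1,\dots,\ell_r)$ with degrees $\le K$. Then $\mu_\bi(F)v=0$ for all multiples $F$ of $\Delta_N^e$ with degrees $\le K$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree $<N$ in one variable. Then $\varphi\in\bigwedge^rV$, and there is $\psi\in\bigwedge^{N-r}V$ such that $\varphi\wedge\psi$ is the Vandermonde determinant. That is,
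\[
\Delta_N=\sum_{|I|=r}\pm\,\varphi(\ell_j:j\in I)\,\psi(\ell_j:j\notin I).
\]
Multiply this by $F/\Delta_N$. The summand indexed by $I$ has degrees $\le K$ and is divisible by $\Delta_N^{e-1}\varphi(\ell_j:j\in I)$. Now drop the places outside $I$.
\end{proof}

The next two proofs use $2m$ places, arranged in pairs as $x_1,x_1',\dots,x_m,x_m'$. With $\ell_j'=\ell(x_j')$, put
\[
\Pi_m=\prod_{j<l}(\ell_j-\ell_l)(\ell_j-\ell_l')(\ell_j'-\ell_l)(\ell_j'-\ell_l').
\]
This polynomial is symmetric in each pair, and becomes $\Delta_m^4$ when $x_j'=x_j$ for all $j$.

\begin{lemma}\label{count}
Let $v\in M$ and $K\ge r\ge1$. If $\gamma_v(2r(K+4c))^2<2^r$, then $v$ is $(2gr,12,K)$-thin.
\end{lemma}

\begin{proof}
Put $k=r(K+4c)$. Fix $i$, and write $\mu$ for $\mu_{(i,\dots,i)}$. The symmetric polynomials $P$ in $\ell_1,\dots,\ell_r$ of degree $\le r$ in each $\ell_j$ form an $\F$-space of dimension $\binom{2r}r\ge2^r$. Each $\mu(P)$ lies in $U_k$, so it defines an element of $\Hom(U_kv,U_{2k}v)\otimes\F$. This space has dimension $<2^r$. Hence there is such a $P\ne0$ with $\mu(P)U_kv=0$. Expanding commutators, we get
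\begin{equation}\label{adkill}
\big((\ad u)\mu(P)\big)v=0\qquad\text{for all }u\in U_k .
\end{equation}

Let $h\in R_r$ be such that $\Delta^{12}Ph$ has degrees $\le K$. Expand $h(x_1,\dots,x_r)\Pi_r^3$ in monomials $\prod_ja_j(x_j)b_j(x_j')$, and replace each monomial by the ordered product
\[
\prod_{j=1}^r\Big(\sum_\nu(a_j\xi_\nu)(b_j\eta_\nu)\Big).
\]
The total degree of $h\Pi_r^3$ is at most $rK$, so the result is an element $u\in U_k$.

{\bf Claim.} The element $u$ acts on $\W^{\otimes r}$ as multiplication by
\[
\Delta^{12}\sum_{\sigma\in S_r}h(x_{\sigma(1)},\dots,x_{\sigma(r)}).
\]

The action is a sum over all maps from the $2r$ places to the $r$ tensor factors, in which the places of each fibre act by an iterated bracket. Suppose that a fibre has $b$ places, not all from one pair. Then $\Pi_r^3$ contains at least $3(b-1)>b$ differences between these places, and the term vanishes by Lemma \ref{local}(c). In the remaining terms every fibre lies in a pair, so the $r$ fibres are exactly the $r$ pairs. The claim now follows from \eqref{id2}.

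The product map $\W^{\otimes r}\to U$ is a homomorphism of $\W$-modules. So the claim and Lemma \ref{local}(a) give $(\ad u)\mu(P)=r!\,\mu(\Delta^{12}Ph)$. By \eqref{adkill} this element kills $v$.

Apply Lemma \ref{laplace} with $\varphi=\Delta_rP$, $e=12$ and $N=2r$. We find that $\mu_{(i,\dots,i)}(F)v=0$ for all multiples $F$ of $\Delta_{2r}^{12}$ with degrees $\le K$. This holds for every $i$. Any sequence $\bi$ of length $2gr$ has $2r$ equal entries, and we drop the other places.
\end{proof}

We can also enlarge $K$ at the expense of $m$. Put $C_0=12\cdot4^{13}$.

\begin{lemma}\label{double}
If $v$ is $(m,12,K)$-thin with $m\ge1$ and $K\ge4c$, then $v$ is $(C_0m,12,2^{12}K)$-thin.
\end{lemma}

\begin{proof}
We first show that an $(m,e,K)$-thin vector $v$ is $(m,4e,2K-2c)$-thin. It suffices to consider $F=\Delta^{4e}\prod_jf_j(x_j)$ with degrees $\le2K-2c$, where the $f_j$ are monomials. Write $f_j=a_jb_j$ with both factors of degree $\le K-c-2e(m-1)$. Then
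\[
S=\Pi_m^e\prod_ja_j(x_j)b_j(x_j')
\]
has degrees $\le K-c$, and becomes $F$ when $x'=x$. Expand $S$ in monomials, apply \eqref{id1} in each pair, and write out the commutators. This expresses $\mu_\bi(F)$ as a sum of elements $\mu(S')$, where $S'\in R_{2m}$ is divisible by $\Pi_m^e$ and has degrees $\le K$. Dropping the left place of each pair shows that $\mu(S')v=0$.

Apply this thirteen times. Since $2^{13}(K-2c)\ge2^{12}K$, the vector $v$ of the lemma is $(m,C_0,2^{12}K)$-thin. Now use Lemma \ref{laplace} with $\varphi=\Delta_m^{C_0-11}$, $e=12$ and $N=C_0m$.
\end{proof}

\section{Growth of simple $\W_n^+$- and $\W_n$-modules}

In this section we pass from a thin vector to one with $K=\infty$, and deduce the gap. The variety $X$ remains arbitrary until Theorem \ref{sharp}. We work with vectors in $M[\theta]=M\otimes\C[\theta]$, and keep track of their degree $\deg_\theta$ in $\theta$.

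Fix $v\in M[\theta]$, $m\ge1$, $e\ge3$ and $\bi$. Consider the tuples $(k_1,\dots,k_m)$ for which some multiple $F$ of $\Delta^e$ with $\deg_jF\le k_j$ satisfies $\mu_\bi(F)v\ne0$. Call such a tuple \emph{critical} if it is minimal for the componentwise order. The following lemma is the reason for making $\ell$ generic.

\begin{lemma}\label{select}
Let $\deg_\theta v\le B$, let $(k_1,\dots,k_m)$ be critical, and let $\tau\in\N$. Put $B'=B+em^2+\tau m$. Then there are a set $H$ of places and a polynomial $F\in R_m$ such that
\begin{itemize}
\item[(i).] $\deg_jF\le k_j$ for all $j$, and $\Delta^e\prod_{j\in H}\ell_j^\tau$ divides $F$;
\item[(ii).] $w=\mu_\bi(F)v$ is a nonzero element of $M[\theta]$ with $\deg_\theta w\le B'$;
\item[(iii).] $\sum_{j\notin H}k_j\le dB'$.
\end{itemize}
\end{lemma}

\begin{proof}
We need a fact about polynomials in several vector variables.

{\bf Claim.} Let $\Phi\ne0$ be a polynomial in $\theta,\zeta_1,\dots,\zeta_p\in\C^d$, homogeneous of degree $b$ in $\theta$ and of total degree $b'$ in the $\zeta_j$. Suppose that $\Phi$ is killed by $E_{0j}=\sum_i\theta_i\,\partial/\partial\zeta_{ji}$ for $1\le j\le p$. Then $b'\le(d-1)b$.

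By $GL_{p+1}$--$GL_d$ duality \cite[Section 5.6]{GW}, the polynomials in $p+1$ vectors of $\C^d$ form a direct sum of simple $\mathfrak{gl}_{p+1}$-modules $V_\lambda$. Here $\lambda$ is a partition with at most $d$ parts, and $V_\lambda$ lies in degree $|\lambda|$. The $E_{0j}$ span the nilradical of a parabolic subalgebra. Their common kernel in $V_\lambda$ is generated over the Levi factor by the highest weight vector, so it has degree $\lambda_1$ in $\theta$. For some $\lambda$ we therefore have $b+b'=|\lambda|\le d\lambda_1=db$. The claim follows.

Put $k_j'=k_j-e(m-1)$. For $a=(a_j)$ with $0\le a_j\le\min(\tau,k_j')$, let $\mathcal P_a$ be the space of polynomials over $\C$ that are homogeneous of degree $k_j'-a_j$ in $x_j$ for every $j$. Define
\[
\chi_a:\mathcal P_a\to M[\theta],\qquad\chi_a(h)=\mu_\bi\Big(\Delta^e\,h\prod_j\ell_j^{a_j}\Big)v .
\]
All values of $\chi_a$ have degree $\le B'$ in $\theta$, and $\chi_0\ne0$ by criticality. Choose $a$ maximal with $\chi_a\ne0$, and choose $h$ with $\chi_a(h)\ne0$. Let $H=\{j:a_j=\tau\}$ and $F=\Delta^eh\prod_j\ell_j^{a_j}$. Then (i) and (ii) hold.

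Compose $\chi_a$ with a linear form on $M$ so that the result is nonzero. The composite has the form $f\mapsto f(\partial/\partial\zeta)\Phi$ for a unique polynomial $\Phi(\theta,\zeta_1,\dots,\zeta_m)\ne0$ that is homogeneous of degree $k_j'-a_j$ in each $\zeta_j$. Moreover $\deg_\theta\Phi\le B'$.

Let $j\notin H$. If $a_j=k_j'$, then $\Phi$ does not involve $\zeta_j$. Otherwise, raising $a_j$ by one turns $\chi_a$ into zero, and multiplication by $\ell_j$ corresponds to $E_{0j}$. In both cases $E_{0j}\Phi=0$.

Take a nonzero coefficient of $\Phi$ with respect to the $\zeta_j$, $j\in H$, and apply the claim to a nonzero $\theta$-homogeneous component of it. We get $\sum_{j\notin H}(k_j'-a_j)\le(d-1)B'$. Hence
\[
\sum_{j\notin H}k_j\le(d-1)B'+\tau m+em^2\le dB'.\qedhere
\]
\end{proof}

\begin{lemma}\label{core}
Keep the notation of Lemma \ref{select}, and put $p=m-|H|$. Let $(e+1)m'\le\tau$, and let $G\in R_{m'}$ have degrees $\le K'$. Assume one of the following, and define $K''$ accordingly:
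\begin{itemize}
\item[(a).] $m'\ge2p+1$, $\Delta^e$ divides $G$, and $K''=K'+(e+1)m$;
\item[(b).] $m'=p+1$, $\Delta^{e+2}$ divides $G$, and $K''=K'+(e+1)m+dB'+c$.
\end{itemize}
Then $\mu(G)w\in\sum U\mu(F^+)v$, where each $F^+\in R_{m+1}$ is divisible by $\Delta^e$, has degree $\le K''$ at $p+1$ places, and has degrees bounded by the numbers $k_j$, $j\in H$, at the other $|H|$ places.
\end{lemma}

\begin{proof}
Use the letter $x$ for the places of $G$, the letter $y$ for the places of $F$ outside $H$, and the letter $z$ for those in $H$. By Lemma \ref{local}(a) we may assume that the $y$ precede the $z$. Put
\[
Z=G\,F\prod_{x,z}\big(1-\ell(x)/\ell(z)\big)^{e+1}.
\]
This is a polynomial because $(e+1)m'\le\tau$. The difference $Z-GF$ is a sum of products $G'(x)F'(y,z)$, where $F'$ is $F$ divided by a nontrivial monomial in the $\ell(z)$. Each $F'$ is still divisible by $\Delta^e$, so $\mu_\bi(F')v=0$ by criticality. Hence $\mu(G)w=\mu(Z)v$.

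At a place $x$ the degree of $Z$ is at most $K'+(e+1)m$. At the places $y$ and $z$ it is at most the corresponding $k_j$.

Now move the places $x$ to the right of the places $y$ by the Leibniz rule. For vector fields $\alpha_i,\beta_j$ it reads
\[
\alpha_1\cdots\alpha_{m'}\,\beta_1\cdots\beta_p=\sum_\pi\beta_1^\pi\cdots\beta_p^\pi\prod_{i\notin\operatorname{dom}\pi}\alpha_i .
\]
Here $\pi$ runs over the partially defined maps $\{1,\dots,m'\}\to\{1,\dots,p\}$, and $\beta_j^\pi$ is the iterated bracket of the $\alpha_i$, $i\in\pi^{-1}(j)$, with $\beta_j$. Since $e\binom b2>b$ for $b\ge2$, Lemma \ref{local}(c) shows that only injective $\pi$ contribute to $\mu(Z)$.

For injective $\pi$, each place $x$ in its domain is merged with one place $y$. By \eqref{bracket}, a merger involves at most one derivative, taken in one of the two merged places. So $\mu(Z)$ is a sum of terms $\mu(Z')$ whose places are the $y$, the unmerged $x$, and the $z$, in this order. In passing from $Z$ to $Z'$, the multiplicity of a difference of two $\ell$'s falls by at most one for each of its ends that takes part in a merger. The degree at an unmerged place does not increase. By Lemma \ref{select}(iii), the degree at a merged place is at most $K'+(e+1)m+dB'+c$.

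In Case (a), at least $p+1$ places $x$ are unmerged. Keep $p+1$ of them together with all the $z$, and drop the other places.

In Case (b), keep all $p+1$ places $x$, merged or not, together with all the $z$. The differences between kept places still have multiplicity $\ge e$, because in $Z$ the multiplicities of types $xx$, $xz$ and $zz$ were at least $e+2$, $e+1$ and $e$. The difference between a merged and an unmerged place $y$ has multiplicity at least $e-1\ge2$. So the unmerged places $y$ can be dropped.

In both cases the resulting polynomials have the required form.
\end{proof}

We use Lemma \ref{core} in two ways. The first makes $K$ large compared with $m$. Put $C_1=14dC_0^2+4c$.

\begin{lemma}\label{boost}
Let $0\ne v\in M[\theta]$ be $(m,12,K)$-thin, with $C_1m\le K<\infty$ and $\deg_\theta v\le C_0^2m^2$. Then there is a nonzero $(4m,12,2^{11}K)$-thin vector $w\in M[\theta]$ with $\deg_\theta w\le C_0^2(4m)^2$.
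\end{lemma}

\begin{proof}
Put $L=2^{12}K$. Let $N$ be the largest integer such that $v$ is not $(N,12,L)$-thin. By Lemma \ref{double}, $0\le N<C_0m$. If $N=0$, take $w=v$.

Otherwise choose $\bi$ and a critical tuple $(k_1,\dots,k_N)$ for $e=12$ with all $k_j\le L$. Apply Lemma \ref{select} to it, with $\tau=52m$, to obtain $H$, $F$ and $w$. Here
\[
B'=C_0^2m^2+12N^2+52mN\le14C_0^2m^2,
\]
which gives the bound on $\deg_\theta w$.

At most $m-1$ places have $k_j\le K$. Otherwise we could keep $m$ of them and drop the rest, and get $w=0$. By Lemma \ref{select}(iii), at most $dB'/K\le m$ places outside $H$ have $k_j>K$. Hence $p=N-|H|\le2m-1$.

So Lemma \ref{core}(a) applies with $m'=4m$ and $K'=L/2$. The polynomials $F^+\in R_{N+1}$ have degrees $\le L$, since $L/2+13N\le L$. As $v$ is $(N+1,12,L)$-thin, all $\mu(F^+)v$ vanish. Thus $w$ is $(4m,12,L/2)$-thin.
\end{proof}

The second use decreases $m$.

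\begin{lemma}\label{descent}
Let $0\ne v\in M[\theta]$ be $(m,e,K)$-thin but not $(m,e,\infty)$-thin, and let $\deg_\theta v\le B$. Put
\[
\tau=(e+1)m+2c,\qquad B'=B+em^2+\tau m,\qquad\rho=(d+1)B'.
\]
If $K\ge\rho$, then $m\ge2$, and there is a nonzero $(m-1,e+2,K-\rho)$-thin vector $w\in M[\theta]$ with $\deg_\theta w\le B'$.
\end{lemma}

\begin{proof}
Among all $\bi$ and all critical tuples, choose one for which $\sum_j(m+1)^{k_j}$ is least. By Lemma \ref{local}(a) we may assume that $k_1$ is the largest entry. Then $k_1>K$. Since $m(m+1)^{k_1-1}<(m+1)^{k_1}$, our choice implies
\begin{equation}\label{below}
v\text{ is }(m,e,k_1-1)\text{-thin}.
\end{equation}
Take $H$, $F$ and $w$ from Lemma \ref{select}. As $k_1>dB'$, we have $1\in H$.

{\bf Case 1.} $H=\{1\}$.

We show that this case does not occur. Put $\sigma=e(m-1)+c+1$, so that $\sigma+c\le\tau$. Write $F=\ell_1^\sigma F_1$, and let
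\[
Q=\ell_1^{c+1}\prod_{j>1}(\ell_1-\ell_j)^e .
\]
The polynomial $QF_1-F$ is divisible by $\Delta^e$. It has degree $<k_1$ at the first place, and degree $\le dB'+e\le K$ at the others. By \eqref{below}, $w=\mu_\bi(QF_1)v$.

Split the first place by \eqref{id1}, taking $a$ from $Q$ and $b$ from $F_1$ and treating $x_2,\dots,x_m$ as parameters. After the commutators are written out, $\mu_\bi(QF_1)$ is a sum of terms with $m+1$ places. Drop the leftmost place of each term. What remains is divisible by $\Delta_m^e$, whichever of the two new places survives. The degree at the surviving place is at most $\sigma+c\le K$ if it comes from $Q$, and at most $k_1-\sigma+c<k_1$ if it comes from $F_1$. The other degrees are at most $dB'+e\le K$. So \eqref{below} gives $w=0$, a contradiction.

{\bf Case 2.} $|H|\ge2$.

Now $p+1\le m-1$. Apply Lemma \ref{core}(b) with $K'=K-\rho$. Since $(e+1)m+c\le B'$, we have $K''\le K<k_1$. In each $F^+$, drop the place that corresponds to $1\in H$. We obtain multiples of $\Delta^e$ in $R_m$, with degrees bounded by numbers $k_j^+$ that satisfy
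\[
\sum_j(m+1)^{k_j^+}\le(p+1)(m+1)^{k_1-1}+\sum_{j\in H\setminus\{1\}}(m+1)^{k_j}<\sum_j(m+1)^{k_j}.
\]
By our choice of the critical tuple, their images in $U$ kill $v$. Therefore $w$ is $(p+1,e+2,K-\rho)$-thin, and the lemma follows.
\end{proof}

\begin{lemma}\label{ideal}
Suppose that $M[\theta]$ contains a nonzero $(m,e,\infty)$-thin vector. Then a nonzero submodule of $M$ is annihilated by a nonzero two-sided ideal $J$ of $U$ such that $U/J$ has polynomial growth.
\end{lemma}

\begin{proof}
Let $w$ be such a vector. Differentiating the identities $\mu(\Delta^{e+1}h)w=0$, with $h$ independent of $\theta$, shows that $\partial w/\partial\theta_i$ is $(m,e+1,\infty)$-thin. Some iterated derivative of $w$ is a nonzero constant. So, after increasing $e$, we may assume that $w\in M$. We can then specialize $\theta$ to any point of $\C^d$, and from now on we work over $\C$.

Let $\mathfrak d\subset\A^{\otimes m}$ be the product of the ideals of the diagonals $x_j=x_l$ in $X^m$. Any $m$ distinct points of $X$ are separated by some specialization of $\ell$. By the Nullstellensatz, the ideal generated by the specializations of $\Delta^e$ contains $\mathfrak d^a$ for some even $a>0$. Hence the image of $\mathfrak d^a\W^{\otimes m}$ in $U$ kills $w$.

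The diagonal action of $\W$ preserves $\mathfrak d$, so this image is stable under $\ad\W$. The left ideal $J$ that it generates is therefore two-sided, and $JUw=0$. For nonconstant $f\in\A$ and nonzero $\xi\in\W$, the tensor $\prod_{j<l}(f(x_j)-f(x_l))^a\xi^{\otimes m}$ is symmetric and nonzero. So $J\ne0$ by the PBW theorem.

It remains to bound the growth of $U/J$. Consider a product of letters. Suppose that for some $i$ it contains $m$ letters whose exponents of $s_i$ differ pairwise by more than $2am$. Modulo shorter products of no greater weight, we may make these letters adjacent, with exponents $\alpha_1>\dots>\alpha_m$. Their product is the lexicographically leading term of an element
\[
\mu_\bi\Big(h\prod_{j<l}\big(s_i(x_j)-s_i(x_l)\big)^a\Big)\in J,
\]
with $h$ a monomial. Every other term arises from it by repeatedly moving one unit from some $\alpha_j$ to some $\alpha_l$ with $j<l$. Each exponent changes by at most $a(m-1)$ in all, so $\alpha_j-\alpha_l\ge2$ at every move. Each move therefore preserves the weight and lowers the sum of the squares of the exponents.

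Use induction on the length, and then on this sum of squares. It shows that $U_k$ is spanned modulo $J$ by ordered products of weight $\le k$ in which, for each $i$, the exponents of $s_i$ take at most $m(2am+1)$ values. Such a product involves a bounded number of distinct letters. There are polynomially many letters of weight $\le k$, and each occurs at most $k$ times. So the number of these products is bounded by a polynomial in $k$.
\end{proof}

We can now establish the gap.

\begin{theorem}\label{main}
Let $\W$ be $\W_n^+$, $\W_n$, or the Lie algebra of vector fields on any smooth irreducible affine variety $X$ of positive dimension. There are constants $\kappa>0$ and $k_0$, depending only on $X$ and $E$, such that the following hold.
\begin{itemize}
\item[(a).] Let $v$ be a nonzero vector in a $\W$-module, and suppose that $\gamma_v(k)<\exp(\kappa\sqrt k)$ for one $k\ge k_0$. Then a nonzero submodule of $Uv$ is annihilated by a nonzero ideal $J$ such that $U/J$ has polynomial growth.
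\item[(b).] A simple $\W$-module $M$ either has polynomial growth and a nonzero annihilator, or satisfies $\gamma_v(k)\ge\exp(\kappa\sqrt k)$ for all nonzero $v\in M$ and all $k\ge k_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows from (a). For (a) let $M=Uv$, and put
\[
k_0=4gC_1+8c,\qquad\kappa=\frac{\log2}{4\sqrt{k_0}},\qquad r=\big\lfloor\sqrt{k/k_0}\big\rfloor .
\]
Then $r\ge\frac12\sqrt{k/k_0}$, so $\gamma_v(k)^2<2^r$. Let $m_0=2gr$ and $K_0=C_1m_0$. We have $2r(K_0+4c)\le k_0r^2\le k$. By Lemma \ref{count}, $v$ is $(m_0,12,K_0)$-thin.

The hypotheses of Lemma \ref{boost} hold for $v$ and are preserved by its conclusion. After $i$ applications we have a nonzero $(m,12,K)$-thin vector in $M[\theta]$, of degree $\le C_0^2m^2$ in $\theta$, where
\[
m=4^im_0,\qquad K=2^{11i}K_0 .
\]
The ratio $K/m^5$ doubles at each step. Choose $i$ so that $K\ge C_2m^5$, where $C_2=(d+1)(C_0^2+29+2c)$.

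Now apply Lemma \ref{descent} repeatedly. Each application lowers the number of places, so we need only check the hypothesis on $K$ for the first $m$ applications. In these the exponent is at most $12+2m\le14m$, so each application raises the bound on $\deg_\theta$ by at most $(29+2c)m^3$. Thus we always have
\[
B'\le(C_0^2+29+2c)m^4,\qquad\rho\le C_2m^4 .
\]
Since $K\ge m\cdot C_2m^4$, the hypothesis holds every time. By that lemma the process cannot continue from one place. Hence it stops at a nonzero vector that is $(m',e',\infty)$-thin for some $m'$ and $e'$. Lemma \ref{ideal} completes the proof.
\end{proof}

The lower bound is attained in every rank, up to the value of $\kappa$.

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $\W$ be $\W_n^+$ or $\W_n$. There are a simple $\W$-module $M$, a vector $v\in M$ and constants $\kappa_1,\kappa_2>0$ such that
\[
\exp(\kappa_1\sqrt k)\le\gamma_v(k)\le\exp(\kappa_2\sqrt k)\qquad\text{for all large }k.
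\]
\end{theorem}

\begin{proof}
Choose a closed curve $Y\cong\C^*$ in $X$. For $\W_n$ take $t_2=\dots=t_n=1$. For $\W_n^+$ take $t_1t_2=1$, $t_3=\dots=t_n=0$. Let $I_Y$ be its ideal, and let $\mathfrak p\subset\W$ be the subalgebra preserving $I_Y$. Restriction to $Y$ is a surjection $\mathfrak p\to\W_1$ with kernel $I_Y\W$.

By the Kac determinant formula \cite{KR}, a Verma module $V$ over $\W_1$ with generic highest weight is simple. Let $v$ be its highest weight vector. The module $U\otimes_{U(\mathfrak p)}V$ is generated by $v$, so it has a simple quotient $M$. The simple $\mathfrak p$-module $V$ embeds in $M$.

Let $d_j=t^{j+1}\frac d{dt}\in\W_1$. Taking iterated brackets of lifts of $d_{-1}$ and $d_{-2}$, we see that $d_{-j}$, $j\in\N$, has a lift in $\mathfrak p\cap U_{Cj}$ for a constant $C$. By the PBW basis of $V$, $\gamma_v(Ck)$ is at least the number $p(k)$ of partitions of $k$.

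For the upper bound, note that $I_Y\W$ kills $v$. The letters of weight $\le j$ span a subspace of $\W/I_Y\W\cong\C[Y]^n$ of dimension $\le C'j$, for some $C'\in\N$. Choose a basis of $\W$ compatible with the weight filtration and with $I_Y\W$, and order it with the elements of $I_Y\W$ last. List the other basis elements by increasing weight; the $i$-th has weight $\ge i/C'$. Their ordered monomials of weight $\le k$, applied to $v$, span $U_kv$. Hence $\gamma_v(k)\le\sum_{j\le C'k}p(j)$.

Both bounds now follow from $\log p(k)\sim\pi\sqrt{2k/3}$.
\end{proof}

For a module that is not simple, Theorem \ref{main}(a) gives only a submodule of polynomial growth. We do not know whether the alternative in (b) holds for all finitely generated modules when $n\ge2$.

\end{document}
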